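# Short proofs of the Jeanjean–Le Coz theorems on Klein–Gordon ground states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jeanjean and Le Coz proved that radial ground states of $u_{tt}-\Delta u=g(u)$ in the plane are strongly unstable for a general nonlinearity $g$. We give a short, complete proof. It uses the intermediate value theorem and one time-independent multiplier, and it includes a proof of the variational inequality it needs. For power nonlinearities, we derive their characterization of ground states on a family of constraints from the concavity of the logarithm. This covers every parameter in their range for which the statement is true.

## 1. Statements and previous work

Functions are complex valued, and $\langle z,w\rangle=\operatorname{Re}(z\bar w)$. Let $g:\mathbb R\to\mathbb R$ be continuous and odd. Extend it to $\mathbb C$ by $g(z)=g(|z|)z/|z|$. It is then the gradient of the $C^1$ function $G(z)=\int_0^{|z|}g(s)\,ds$. Put

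$$D(v)=\tfrac12\|\nabla v\|_2^2,\qquad P(v)=\int G(v)\,dx,\qquad S=D-P.$$

A *ground state* is a nonzero $H^1$ solution of $-\Delta\varphi=g(\varphi)$ whose action $m=S(\varphi)$ is least among all such solutions.

### The instability theorem

In dimension two, the hypotheses of [JL] are:

- $g(s)/s\to-\rho$ as $s\to0$, with $0<\rho<\infty$;
- for every $\gamma>0$ there is $C_\gamma$ with $|g(s)|\le C_\gamma e^{\gamma s^2}$;
- $G$ is positive somewhere.

A *solution* of

$$u_{tt}-\Delta u=g(u)\tag{1}$$

on $[0,T)$ means a distributional solution with the following properties:

- $(u,u_t)$ is weakly continuous in $H^1_{\rm rad}(\mathbb R^2)\times L^2_{\rm rad}(\mathbb R^2)$;
- $\frac12\|u_t(t)\|_2^2+S(u(t))$ never exceeds its initial value $E$;
- if $T<\infty$, then $u$ is unbounded in $H^1$.

Assumption H of [JL] says that all radial data admit such a solution. Uniqueness and conservation of energy are not assumed.

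**Theorem A** ([JL, Theorem 3]). *Under these hypotheses, let $\varphi$ be a radial ground state on $\mathbb R^2$. There are radial $u_0$, arbitrarily close to $\varphi$ in $H^1$, such that every solution of (1) with data $(u_0,0)$ satisfies*

$$\limsup_{t\uparrow T}\|u(t)\|_{H^1}=\infty.$$

### The variational theorem

Now let $N\ge1$ and $g(z)=-\kappa z+|z|^{p-1}z$, where $\kappa>0$, $p>1$ and $(N-2)p<N+2$. In [JL], $\kappa=1-\omega^2$. Write $S=A+B-F$, where

$$A(v)=\tfrac12\|\nabla v\|_2^2,\qquad B(v)=\tfrac\kappa2\|v\|_2^2,\qquad F(v)=\tfrac1{p+1}\|v\|_{p+1}^{p+1}.$$

The derivative of $S(\lambda^\alpha v(\lambda^\beta\,\cdot))$ at $\lambda=1$ is $K_{\alpha,\beta}=aA+bB-cF$, where

$$a=2\alpha-(N-2)\beta,\qquad b=2\alpha-N\beta,\qquad c=(p+1)\alpha-N\beta.$$

The union of the parameter ranges of [JL, Theorems 1 and 2] is

$$(\alpha,\beta)\ne(0,0),\qquad 0\le a\le c,\qquad b\ge0.\tag{2}$$

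**Theorem B.** *Assume (2). Let $\varphi$ be a ground state, and let $\mathcal K=\{v\in H^1(\mathbb R^N)\setminus\{0\}:K_{\alpha,\beta}(v)=0\}$.*

1. *If $\alpha\ge0$, then $\varphi\in\mathcal K$ and $S(\varphi)=\min_{\mathcal K}S$.*
2. *If $\alpha<0$, then $\inf_{\mathcal K}S=-\infty$.*

In [JL] the first conclusion is asserted on all of (2). Ibrahim, Masmoudi and Nakanishi [IMN] pointed out that the condition $\alpha\ge0$ had been overlooked. It follows from (2) when $N\le2$, but not when $N\ge3$. For example, take $N=p=3$ and $(\alpha,\beta)=(-\frac14,-1)$.

### Earlier proofs

Shatah [Sh] proved the analogue of Theorem A for $N\ge3$. He combined a potential well, as in Payne–Sattinger [PS], with the dilation identity. Finite-time blow-up is known under stronger structural assumptions on $g$ [BC, OT, IMN], but those results do not cover Theorem A.

The only proof of Theorem A in full generality that I know is in [JL]. It has five parts:

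1. The constrained minimization theorem of Berestycki, Gallouët and Kavian [BGK] is quoted, then extended by rescaling from $P=0$ to $P\ge0$.
2. Weak upper semicontinuity of $P$ is proved by equi-integrability and Vitali's theorem.
3. Two arguments show that $P(u(t))$ stays positive and that it stays away from zero.
4. Unboundedness is obtained from Shatah's time-dependent multiplier. This step is sketched, with reference to [Sh] for the estimates.
5. Initial data are constructed by adapting an idea of Byeon, Jeanjean and Tanaka [BJT].

For Theorem B, [JL] uses the mountain-pass characterization of Jeanjean and Tanaka [JT] and constructs paths, with a separate construction at the endpoints. The proof in [IMN] allows more general nonlinearities. For pure powers it requires $p>1+4/N$, and it treats $(N,\alpha)=(2,0)$ separately.

### What is new

The contribution is in the proofs.

For Theorem A we keep Shatah's overall strategy and the initial data of [JL], and we replace parts 1–4.

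- The functional $P$ is Lipschitz for the $L^2$ norm on bounded subsets of $H^1$. Hence $P(u(t))$ is continuous even for weak solutions, and parts 2 and 3 reduce to one use of the intermediate value theorem.
- The same Lipschitz estimate gives a short direct proof of the inequality in part 1.
- A fixed logarithmic cutoff replaces the time-dependent multiplier. Such cutoffs are a standard device. Here all error terms are bounded at once, uniformly in time. The same computation gives Pohozaev's identity, so no elliptic regularity is needed.

For Theorem B, one concavity inequality treats all admissible $N,p,\alpha,\beta$ together. It needs no paths, minimax values or endpoint cases.

## 2. Proof of Theorem A

Besides textbook Sobolev space theory, we use two classical inequalities on $\mathbb R^2$.

- **Trudinger–Moser** (see [R]). For some $\gamma_0>0$, the integral $\int(e^{\gamma_0|v|^2}-1)$ is bounded on the unit ball of $H^1$.
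- **Strauss** [St]. A radial $v\in H^1$ is continuous away from the origin, and $|v(x)|\le C|x|^{-1/2}\|v\|_{H^1}$.

They imply that for each $M$ there are $C$ and $R$ with the following properties. For all radial $v,w$ of $H^1$ norm at most $M$, and all measurable $\Omega\subset\mathbb R^2$,

$$\|g(v)\|_2\le C,\qquad \|G(v)-G(w)\|_{L^1(\Omega)}\le C\|v-w\|_{L^2(\Omega)},\tag{3}$$

$$G(v(x))\le-\tfrac\rho4|v(x)|^2\qquad\text{for }|x|\ge R.\tag{4}$$

Indeed, the hypotheses give $|g(z)|^2\le C'_\gamma(e^{\gamma|z|^2}-1)$ for every $\gamma>0$. Taking $\gamma=\gamma_0/M^2$ gives the first bound in (3). The second follows by Cauchy–Schwarz from

$$G(v)-G(w)=\int_0^1\langle g(w+s(v-w)),v-w\rangle\,ds.$$

Strauss's inequality gives (4), since $G(z)\sim-\rho|z|^2/2$ near zero.

The same bound on $g$ and dominated convergence show that $P$ has directional derivatives $P'(v)h=\int\langle g(v),h\rangle$.

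### The variational inequality

The first lemma is known [BGK, BL], and normalizing by dilation is the classical way to approach it. Estimates (3) and (4) give a quick proof.

**Lemma 1.** *If $v\in H^1_{\rm rad}\setminus\{0\}$ and $P(v)\ge0$, then $D(v)\ge m$.*

*Proof.* Let $(v_n)$ be a minimizing sequence for $D$ among such functions. Dilations preserve $D$ and the sign of $P$, so we may take $\|v_n\|_2=1$. Along a subsequence, $v_n\to w$ weakly in $H^1$, strongly in $L^2_{\rm loc}$, and almost everywhere.

Apply (3) on $\{|x|<R\}$. On the complement apply Fatou's lemma, which (4) permits. This gives $P(w)\ge\limsup P(v_n)\ge0$. If $w$ were zero, (3) and (4) would give $P(v_n)\le-\rho/4+o(1)$, which is false. So $w$ is a minimizer.

No radial $h$ satisfies $D'(w)h<0<P'(w)h$, since $w+sh$ would be a better competitor for small $s>0$. As $D'(w)\ne0$, it follows that $P'(w)=\lambda D'(w)$ on $H^1_{\rm rad}$ for some $\lambda\ge0$. Averaging test functions over rotations, we obtain

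$$-\lambda\Delta w=g(w).$$

The function $w\ne0$ is continuous away from the origin and tends to zero at infinity. It therefore takes small nonzero values on an open set, and there $g(w)\ne0$. Hence $\lambda>0$, and $\psi=w(\sqrt\lambda\,\cdot)$ is a nonzero solution of $-\Delta\psi=g(\psi)$. Thus

$$m\le S(\psi)=D(w)-P(w)/\lambda\le D(w).\qquad\square$$

### The dilation identity

Fix a smooth $\zeta:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $\varepsilon>0$ put

$$\chi_\varepsilon(x)=\zeta(\varepsilon\log|x|),\qquad\chi_\varepsilon(0)=1.$$

This function is smooth and compactly supported. It equals $1$ for $|x|\le e^{1/\varepsilon}$, and $|x||\nabla\chi_\varepsilon|\le C\varepsilon$.

**Lemma 2.** *Let $u$ solve (1) in distributions for $t>0$, with $(u,u_t)$ bounded in $H^1_{\rm rad}\times L^2_{\rm rad}$. Then*

$$I_\varepsilon(t)=-\int\chi_\varepsilon\,\langle u_t,x\cdot\nabla u\rangle\,dx$$

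*is bounded in $t$ for each $\varepsilon$. In distributions on $(0,\infty)$,*

$$I_\varepsilon'=\int\chi_\varepsilon\big(|u_t|^2+2G(u)\big)\,dx+r_\varepsilon,\qquad |r_\varepsilon(t)|\le C\varepsilon,\tag{5}$$

*where $C$ is independent of $t$ and $\varepsilon$.*

*Proof.* Boundedness follows from Cauchy–Schwarz. Every smooth function $U$ satisfies

$$\partial_t\langle U_t,\partial_jU\rangle=\sum_k\partial_k\langle\partial_kU,\partial_jU\rangle+\tfrac12\partial_j\big(|U_t|^2-|\nabla U|^2\big)+\langle U_{tt}-\Delta U,\partial_jU\rangle.$$

Apply this to space-time mollifications $U$ of $u$. They converge to $u$ in $H^1_{\rm loc}$ of space-time. By (3), $U_{tt}-\Delta U\to g(u)$ in $L^2_{\rm loc}$. So every term passes to the limit in distributions. Since $\langle g(u),\partial_ju\rangle=\partial_jG(u)$ by the chain rule, we get

$$\partial_t\langle u_t,\partial_ju\rangle=\sum_k\partial_k\langle\partial_ku,\partial_ju\rangle+\partial_jL,\qquad L=\tfrac12|u_t|^2-\tfrac12|\nabla u|^2+G(u).$$

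Test against $-\chi_\varepsilon x_j$ and sum over $j=1,2$:

$$I_\varepsilon'=\int\chi_\varepsilon\big(|\nabla u|^2+2L\big)+\int\Big(\langle\nabla\chi_\varepsilon\cdot\nabla u,\,x\cdot\nabla u\rangle+(x\cdot\nabla\chi_\varepsilon)L\Big).$$

The first integral is the one in (5). The second has modulus at most $C\varepsilon\int(|\nabla u|^2+|L|)$, and this last integral is bounded in time by (3). $\square$

### Conclusion of the proof

**The initial data.** Apply (5) to the stationary solution $u=\varphi$, for which $I_\varepsilon=0$. Letting $\varepsilon\to0$ gives $P(\varphi)=0$, so $m=D(\varphi)>0$. Testing the equation for $\varphi$ against $\varphi$ gives $P'(\varphi)\varphi=2m$.

Fix $\mu>1$ and let $u_0=(1+s)\varphi(\cdot/\mu)$. As $s\downarrow0$,

$$P(u_0)=2m\mu^2s+o(s),\qquad S(u_0)=m-2m(\mu^2-1)s+o(s).$$

Choose first $\mu$ close to $1$, then $s>0$ small. We obtain $u_0$ as close to $\varphi$ as we wish, with

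$$P(u_0)>0,\qquad\delta:=m-S(u_0)>0.$$

Let $u$ be a solution with data $(u_0,0)$, so that $E=m-\delta$. Suppose that $u$ is bounded in $H^1$. Then $T=\infty$. Also $\frac12\|u_t\|_2^2\le E+P(u)$ is bounded, by (3).

**A lower bound for $P(u(t))$.** Since $u_t$ is bounded in $L^2$, the map $t\mapsto u(t)$ is Lipschitz in $L^2$. By (3), $P(u(t))$ is continuous. Whenever it is positive, Lemma 1 and the energy inequality give

$$P(u(t))\ge D(u(t))-E\ge m-E=\delta.$$

So this continuous function starts positive and takes no value in $(0,\delta)$. Hence $P(u(t))\ge\delta$ for all $t$.

**The contradiction.** Let $R$ be given by (4), and take $\varepsilon$ so small that $e^{1/\varepsilon}\ge R$. Then $G(u)\le0$ wherever $\chi_\varepsilon\ne1$, so

$$\int\chi_\varepsilon G(u)\ge P(u)\ge\delta.$$

For a fixed, sufficiently small $\varepsilon$, (5) now gives $I_\varepsilon'\ge2\delta-C\varepsilon\ge\delta$ on $(0,\infty)$. This is impossible because $I_\varepsilon$ is bounded.

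Thus $u$ is unbounded in $H^1$ on $[0,T)$. By weak continuity it is bounded on compact subintervals, so $\limsup_{t\uparrow T}\|u(t)\|_{H^1}=\infty$. $\blacksquare$

## 3. Proof of Theorem B

This section is independent of Section 2. We use symmetric decreasing rearrangement, which preserves $B$ and $F$ and does not increase $A$. We also use the Nehari and Pohozaev identities [C, Lemma 8.1.2]: every $H^1$ solution of $-\Delta\psi+\kappa\psi=|\psi|^{p-1}\psi$ satisfies

$$2A+2B=(p+1)F,\qquad (N-2)A+NB=NF.\tag{6}$$

In particular $\varphi\in\mathcal K$, and $S=\frac{p-1}{p+1}(A+B)$ on solutions.

Condition (2) forces $c>0$. Otherwise $a=c=0$, which gives $\alpha=\beta=0$ because $(p+1)(N-2)\ne2N$. Finally,

$$cS=(c-a)A+(c-b)B\quad\text{on }\mathcal K,\qquad c-b=(p-1)\alpha.\tag{7}$$

Let $A_0,B_0,F_0$ be the values of $A,B,F$ at $\varphi$. For $v\ne0$ put

$$X=A(v)/A_0,\qquad Y=B(v)/B_0,\qquad Z=F(v)/F_0.$$

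The next lemma is Weinstein's sharp Gagliardo–Nirenberg inequality [W] in logarithmic form. We prove it from the definition of a ground state.

**Lemma 3.** *For every $v\in H^1\setminus\{0\}$, we have $F_0\log Z\le A_0\log X+B_0\log Y$.*

*Proof.* By (6), replacing $v$ by $\lambda v(\cdot/\mu)$ changes both sides by the same amount. So we may assume $X=Y=1$. It then suffices to show that $F\le F_0$ on the ball $\{A+B\le A_0+B_0\}$.

Take a symmetric decreasing maximizing sequence $w_n\ge0$ for $F$ on this ball. The $L^2$ bound gives $w_n(x)\le C|x|^{-N/2}$, so

$$\int_{|x|>R}w_n^{p+1}\le CR^{-N(p-1)/2}.$$

With Rellich's theorem, a subsequence converges weakly in $H^1$ and strongly in $L^{p+1}$ to a maximizer $w\ne0$. By homogeneity, $w$ lies on the boundary of the ball.

The Lagrange equation is $-\Delta w+\kappa w=\nu w^p$. Testing against $w$ and using (6) gives $\nu=F_0/F(w)$. Hence $\nu^{1/(p-1)}w$ is a nonzero solution, with action $\nu^{2/(p-1)}S(\varphi)$. Since $\varphi$ is a ground state and $S(\varphi)>0$, we get $\nu\ge1$. That is, $F(w)\le F_0$. $\square$

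**The case $\alpha\ge0$.** For $v\in\mathcal K$ we have

$$aA_0X+bB_0Y=cF_0Z,\qquad aA_0+bB_0=cF_0.$$

Thus $Z$ is a convex combination of $X$ and $Y$. Concavity of the logarithm and Lemma 3 give

$$aA_0\log X+bB_0\log Y\le cF_0\log Z\le cA_0\log X+cB_0\log Y.$$

Both $c-a$ and $c-b$ are nonnegative. By (7) and the inequality $t-1\ge\log t$,

$$\begin{aligned}
c\,\big(S(v)-S(\varphi)\big)&=(c-a)A_0(X-1)+(c-b)B_0(Y-1)\\
&\ge(c-a)A_0\log X+(c-b)B_0\log Y\ \ge\ 0.
\end{aligned}$$

**The case $\alpha<0$.** Now $b>c>0$. For $\mu>0$ define $\lambda>0$ by

$$cF_0\lambda^{p-1}=aA_0\mu^{-2}+bB_0.$$

Then $v_\mu=\lambda\varphi(\cdot/\mu)$ belongs to $\mathcal K$, and $\lambda$ has a positive limit as $\mu\to\infty$. By (7),

$$cS(v_\mu)=\lambda^2\mu^N\big[(c-a)A_0\mu^{-2}+(c-b)B_0\big]\longrightarrow-\infty.\qquad\blacksquare$$
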